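\documentclass[prl,reprint,longbibliography]{revtex4-2}

\usepackage{amsmath,amssymb}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Exp}[1]{\langle#1\rangle}
\newcommand{\tf}{\tau_{\rm f}}
\newcommand{\PU}{\Phi_{\rm U}}

\begin{document}

\title{The dark-state phase from cyclic sweeps of an energy gap: \\
detecting the timelike Unruh effect with a bounded tuning range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A detector at rest responds thermally to the vacuum if its energy gap falls as $1/t$. Proposals to observe this timelike Unruh effect with a $\Lambda$-system keep the gap bounded by reversing the sweep, and assume that the thermal transition rates survive. We show that they do not, and we find a signal that does. For any slow cyclic sweep, over any tuning range, the two ground states acquire a relative phase given by the blackbody shift at the root-mean-square Unruh temperature $T$. For a gap $\omega$, this phase produces a full population swing in a time proportional to $(\omega/T)^2$, whereas one thermal excitation takes a time proportional to $e^{\omega/T}$. We derive the result at weak coupling with the memory of the field retained. For a harmonic version of the detector we prove it to all orders in the coupling, uniformly in the number of cycles. Differences between sweeps give every moment of the Planck spectrum, and the ambient temperature may exceed $T$.
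\end{abstract}

\maketitle

The vacuum appears thermal to a uniformly accelerated observer~\cite{unruh76}. Olson and Ralph showed that it also appears thermal to an observer at rest in the future light cone, provided that the energy gap of the detector is scaled as $1/at$~\cite{olson11}. The temperature is $T=|a|/2\pi$, in units with $\hbar=k_{\rm B}=1$. This timelike Unruh effect replaces a large acceleration by a fast sweep, which can be produced in the laboratory. The difficulty is that a thermal steady state takes many oscillations to establish, and the gap changes by a fixed factor during each one.

Quach, Ralph and Munro proposed to read out the effect through the geometric phase of a $\Lambda$-system, building on work with accelerated atoms~\cite{martin11,hu12}. They predicted a population shift of order $0.1$, a thousand times that of an Unruh-DeWitt detector~\cite{quach22}. Dahal \textit{et al.} have since designed a fluxonium circuit for this purpose~\cite{dahal26}, and a trapped ion has been used to reproduce the effect with a single vibrational mode~\cite{luo25}. Both $\Lambda$-system proposals keep the gap bounded by flipping the sign of $a$ periodically. Both then use the rates of an unending $1/at$ sweep in a master equation. Those rates depend on the history of the sweep, so this step needs to be examined. A test of thermality was also left open in Ref.~\cite{quach22}.

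A different signature is the level shift. The Lamb shift of a uniformly accelerated atom has a thermal part~\cite{audretsch95,moustos17}, which dominates the excitation rate at large gap~\cite{garbrecht06}. It has been proposed as a probe of linear and circular acceleration~\cite{arya23,arya24,peng26}. Those results concern stationary motions, whose timelike counterpart needs an unbounded tuning range. For varying acceleration, the excitation spectrum is known to depart from the Planck form~\cite{barbado12,matsuda26}.

Here we treat bounded sweeps directly. We show that the excitation spectrum loses its Planck form but keeps its Stefan-Boltzmann integral exactly. The $\Lambda$-system converts this integral into a phase between its ground states, and the phase accumulates over many cycles with almost no loss of visibility. The detector is operated in the bright ground state, for which Ref.~\cite{quach22} neglects the Lamb shift and finds no signal.

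\textit{$\Lambda$-detector.}
Two degenerate ground states $\ket{g_1}$ and $\ket{g_2}$ couple equally to an excited state $\ket{e}$. With $\ket{\pm}=(\ket{g_1}\pm\ket{g_2})/\sqrt2$ and $X=\ket{e}\bra{+}+\ket{+}\bra{e}$, the Hamiltonian in the interaction picture of the field is
\begin{equation}
H(t)=\Omega(t)\ket{e}\bra{e}+\sqrt{\alpha}\,XJ(t)~.
\label{eq:H}
\end{equation}
Only the gap $\Omega(t)$ is tuned. The field has the vacuum correlator
\begin{equation}
\Exp{J(t)J(t')}=-\frac{1}{4\pi(t-t'-i/k_c)^2}~,
\label{eq:JJ}
\end{equation}
with cutoff $k_c$. Up to normalisation, $J$ is the voltage on a transmission line, or the massless scalar field of Ref.~\cite{olson11} at a fixed point. We use this Ohmic coupling, which is the natural one for a circuit, in place of the free-space dipole coupling of Refs.~\cite{quach22,dahal26}. The spontaneous emission rate at gap $\omega$ is $\Gamma=\alpha\omega/2$.

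The detector starts in $\ket{g_1}$. The coupling is turned on adiabatically long before the sweep, and off long after it. The dark state $\ket{-}$ leaves the field in its vacuum $\ket{0}$. Once any excitation has decayed, the population of $\ket{g_1}$ is therefore
\begin{equation}
P_1=\tfrac12\left[1+{\rm Re}\,(e^{i\phi}A)\right]~,
\label{eq:P1}
\end{equation}
where $A$ is the amplitude for $\ket{+}\ket{0}$ to return to itself and $\phi$ is an adjustable phase. We write
\begin{equation}
A=A_0\,e^{i\Phi-\eta}~,\qquad A_0=e^{-i\int\varepsilon[\Omega(t)]dt}~,
\label{eq:A}
\end{equation}
where $\varepsilon(\Omega)$ is the ground-state energy of the bright branch at fixed gap. We call $\Phi$ the dark-state phase.

The factor $A_0$ depends only on the time spent at each gap. Thus $N$ repetitions of a cycle have exactly the same $A_0$ as $N/M$ repetitions played $M$ times more slowly. Comparing two such runs removes the static Lamb shift.

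\textit{Response function for a closed sweep.}
Let $\omega$ be the idle gap, and define conformal time by $\omega\,d\tau=\Omega\,dt$. Dots denote $\tau$-derivatives, and we set
\begin{equation}
\dot t=\omega/\Omega=e^{\rho(\tau)}~,\qquad a(\tau)=\dot\rho(\tau)~.
\end{equation}
In conformal time the detector has the fixed gap $\omega$ and couples to $\dot tJ$. With $s=\tau-\tau'$ and the cutoff removed, the correlator of this field is $-1/[4\pi(s-i0)^2]+D$, where
\begin{equation}
\begin{split}
D(\tau,\tau')&=\frac{1}{4\pi}\Big[\frac{1}{s^2}-\frac{\dot t(\tau)\dot t(\tau')}{(t-t')^2}\Big]\\
&=-\frac{1}{4\pi}\partial_\tau\partial_{\tau'}\ln\frac{t-t'}{s}~.
\end{split}
\label{eq:D}
\end{equation}
A stretch of constant $a$ is a $1/at$ sweep in a future or past light cone. On it $D$ takes the thermal form
\begin{equation}
D_T(s)=\frac{1}{2\pi}\int_0^\infty\frac{x\cos xs}{e^{x/T}-1}\,dx~,\qquad T=\frac{|a|}{2\pi}~.
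\label{eq:DT}
\end{equation}

For a general smooth sweep, put $y=\dot t^{-1/2}$ and $V=\ddot y/y=a^2/4-\dot a/2$. The function $(t-t')y(\tau)y(\tau')$ solves $\ddot u=Vu$, with $u=0$ and $\dot u=1$ at $\tau=\tau'$. Its expansion about the midpoint is $s+Vs^3/6+(2V^2+\ddot V)s^5/240+\dots$, so that
\begin{equation}
D=\frac{V}{12\pi}-\frac{s^2}{4\pi}\Big(\frac{V^2}{15}-\frac{\ddot V}{120}\Big)+O(s^4)~.
\label{eq:short}
\end{equation}
The leading term is the Schwarzian energy flux familiar from moving mirrors~\cite{fulling76}.

Equation~(\ref{eq:short}) limits how long any sweep can be thermal. If $D=D_T$ on an interval of length $L$, then $\ddot y=\pi^2T^2y$ there. The mean of $y$ at the two ends is then $\cosh(\pi TL/2)$ times its value at the centre. Since $\Omega=\omega y^2$, the tuning range obeys
\begin{equation}
Q\equiv\frac{\Omega_{\max}}{\Omega_{\min}}\ge\cosh^2\frac{\pi TL}{2}~.
\label{eq:Q}
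\end{equation}
Equality holds for the diamond sweep of Ref.~\cite{su16}. The dipole correlator is proportional to the square of ours, so the bound applies to it as well. Ten periods $2\pi/\omega$ at $a=\omega$, the case considered in Ref.~\cite{quach22}, would require $Q>10^{13}$.

We therefore study \emph{closed} sweeps, for which $t(\tau)=\tau$ outside an interval $[0,\tf]$. Any bounded cycle is of this type if the idle gap is set to its time-averaged gap. We define
\begin{equation}
\bar a^2=\frac{1}{\tf}\int a^2d\tau~,\qquad T=\frac{\bar a}{2\pi}~.
\end{equation}
We call a sweep smooth if $|d^j\rho/d\tau^j|\le C_j\bar a^j$ for all $j\ge0$. For repetitions of a fixed cycle, the $C_j$ depend on neither the speed nor the number of cycles. The constants in our estimates for smooth sweeps depend only on the $C_j$ and on the order of the estimate.

The kernel $D$ vanishes unless $\tau$ or $\tau'$ lies in $[0,\tf]$. For a smooth sweep it also satisfies
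\begin{equation}
|\partial_\tau^i\partial_{\tau'}^jD|\le\frac{C\,\bar a^{2+i+j}}{1+\bar a^2s^2}~.
\label{eq:bound}
\end{equation}
For $\bar a|s|\ge1$ this follows from the first form of Eq.~(\ref{eq:D}), as $|t-t'|\ge|s|/Q$. For $\bar a|s|\le1$ it follows from the second form, as $(t-t')/s$ is the mean of $e^\rho$ between $\tau'$ and $\tau$.

Now integrate over the midpoint, and define a spectrum $\mu$ by
\begin{equation}
\bar D(s)=\int D\big(\sigma+\tfrac s2,\sigma-\tfrac s2\big)d\sigma=\int_0^\infty\mu(x)\cos xs\,dx~.
\label{eq:mu}
\end{equation}
To first order in $\alpha$, a detector with conformal gap $x$ is excited with probability $P_e(x)=\alpha\int e^{-ixs}\bar D\,ds=\pi\alpha\mu(x)$. Setting $s=0$ and using Eq.~(\ref{eq:short}) gives
\begin{equation}
\int_0^\infty P_e(x)\,dx=\pi\alpha\bar D(0)=\frac{\pi^2}{12}\,\alpha T^2\tf~.
\label{eq:sum}
\end{equation}
This is exactly the value for a Planck bath at temperature $T$. It is the detector counterpart of the energy formula for a moving mirror, and it holds for every tuning range.

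The individual probabilities are not Planckian. Consider a piecewise constant $a$ with jumps $\Delta a_j$, as in the sign-flipping protocol. Let $\Exp{\cdot}_s$ be the mean over a window of length $s$ centred on $\sigma$. Equation~(\ref{eq:D}) gives
\begin{equation}
\bar D(s)=\frac{1}{4\pi}\partial_s^2\int\big[\ln\Exp{e^\rho}_s-\Exp{\rho}_s\big]d\sigma~.
\end{equation}
For small $s$ the bracket is half the variance of $\rho$, and higher cumulants contribute $O(s^4)$ to the integral. Away from a jump the variance is $a^2s^2/12$. The windows containing a given jump occupy a range $s$ of $\sigma$, and their variance is on average lower than this by $\Delta a_j^2s^2/120$. Hence
\begin{equation}
\bar D(s)=\frac{\bar a^2\tf}{48\pi}-\frac{|s|}{160\pi}\sum_j\Delta a_j^2+O(s^2)~,
\label{eq:cusp}
\end{equation}
and Eq.~(\ref{eq:sum}) still holds. For $s>0$, $\bar D$ has two continuous derivatives and a piecewise continuous third, all decaying as $s^{-2}$. Integration by parts then gives $P_e(\omega)=\alpha\sum_j\Delta a_j^2/(80\pi\omega^2)+O(\omega^{-3})$. The sign-flipping protocol has one jump of size $2a$ in each time $(\ln Q)/a$. Its excitation rate at large gap is therefore $\Gamma n$, with
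\begin{equation}
n\simeq\frac{1}{10\pi\ln Q}\Big(\frac{a}{\omega}\Big)^3
\label{eq:n}
\end{equation}
in place of $e^{-2\pi\omega/a}$. These excitations are produced by the reversals.

\textit{Dark-state phase.}
We now evaluate $\Phi$. The Dyson series gives, to first order in $\alpha$,
\begin{equation}
\begin{split}
i\Phi-\eta=\frac{\alpha}{4\pi}\int dt'\int_0^\infty\frac{du}{u^2}\Big[&e^{-i\int_{t'}^{t'+u}\Omega\,dt}\\
&-e^{-i\Omega(t')u}\Big]~,
\end{split}
\label{eq:dyson}
\end{equation}
where the second term comes from $A_0$. The bracket is $O(u^2)$, and it vanishes unless $t'$ or $t'+u$ lies within the sweep. This has allowed us to send $k_c\to\infty$ by dominated convergence.

Cut off the inner integral at a small $u=u_0$. Substitute $s=\tau(t'+u)-\tau'$ in the first term and $s=u/\dot t(\tau')$ in the second. Both then carry the factor $e^{-i\omega s}$, and their measures are $(s^{-2}-4\pi D)\,ds\,d\tau'$ and $s^{-2}ds\,d\tau'$. Their lower limits are related by $s_2=s_1+a(\tau')s_1^2/2+\dots$. As $u_0\to0$, the two $s^{-2}$ terms leave $a(\tau')/2$, whose integral over a closed sweep is zero. We are left with
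\begin{equation}
\Phi=\alpha\int_0^\infty\bar D(s)\sin\omega s\,ds~,\qquad\eta=\tfrac12P_e(\omega)~.
\label{eq:exact}
\end{equation}
No Markov or slow-sweep approximation has been made. Keeping the first order in the exponent is the usual weak-coupling approximation, to which the master equations of Refs.~\cite{quach22,dahal26} also belong.

For a smooth sweep, Eq.~(\ref{eq:bound}) allows repeated integration by parts. With $M_j=(-1)^j\bar D^{(2j)}(0)=\int_0^\infty x^{2j}\mu\,dx$, we find for every $m$
\begin{equation}
\Phi=\alpha\sum_{j<m}\frac{M_j}{\omega^{2j+1}}+O\Big(\frac{\alpha\tf\bar a^{2m+2}}{\omega^{2m+1}}\Big)~.
\label{eq:series}
\end{equation}
Equation~(\ref{eq:short}) supplies the first two coefficients,
\begin{equation}
\begin{split}
M_0&=\int\frac{V}{12\pi}d\tau=\int\frac{a^2}{48\pi}d\tau~,\\
M_1&=\int\frac{V^2}{30\pi}d\tau=\int\frac{a^4+4\dot a^2}{480\pi}d\tau~.
\end{split}
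\label{eq:M}
\end{equation}
The leading term is our main result:
\begin{equation}
\PU=\frac{\pi\Gamma T^2}{6\omega^2}\,\tf=\frac{\alpha}{48\pi}\int\Big(\frac{d\Omega}{dt}\Big)^2\frac{dt}{\Omega^3}~.
\label{eq:main}
\end{equation}
The coefficient $-\pi\Gamma T^2/6\omega^2$ is the low-temperature free-energy shift of a damped transition in a real bath~\cite{ford05}. The detector thus acquires the blackbody shift of the Unruh temperature, although its gap is bounded.

The relative error of Eq.~(\ref{eq:main}) is $O(\bar a^2/\omega^2)$, however many cycles are run. Because $\bar D$ is smooth and even, $\eta/\PU$ falls faster than every power of $\bar a/\omega$. With sharp sign flips the phase is still $\PU+O(\omega^{-3})$, since the cusp in Eq.~(\ref{eq:cusp}) enters only $\eta$ at order $\omega^{-2}$. In that case $\eta/\PU\simeq6a/(5\omega\ln Q)$, so smooth turns are preferable.

The phase has a geometric interpretation. Multiplying the total Hamiltonian by $\lambda$ is equivalent to slowing the sweep by $\lambda$, and gives the total phase $-\lambda\int\varepsilon\,dt+\PU/\lambda$. For cyclic evolution, the dynamical phase is the derivative of this expression at $\lambda=1$. The remainder, which is the Aharonov-Anandan phase~\cite{aharonov87} of the dressed bright state, is $2\PU$ to this order.

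\textit{Arbitrary coupling.}
A phase of order one needs many cycles, and higher orders in $\alpha$ could destroy the visibility in that time. We can bound all of them if $\ket{+}$ and $\ket{e}$ are continued into a harmonic ladder. The bright Hamiltonian becomes
\begin{equation}
\Omega(t)\,b^\dagger b+\sqrt\alpha\,XJ+\frac{\alpha k_c}{4\pi}X^2~,\qquad X=b+b^\dagger~,
\end{equation}
where the last term is the standard counterterm~\cite{caldeira83}. At first order in $\alpha$ this model has the same $\Phi$ and $\eta$ as Eq.~(\ref{eq:H}). We take a smooth sweep with $\bar a\ll\omega$, and any damping $0<\Gamma\le\omega$.

The model is Gaussian, so $\ln A=-\frac12{\rm Tr}\ln(1+\alpha G_0W)$, as for a moving oscillator~\cite{farias19}. Here $G_0$ has kernel $e^{-i\omega|s|}$, and $W$ is the time-ordered correlator of $\dot tJ$ with the counterterm included. Let $k$ be the frequency conjugate to $\tau$. The term of order $\alpha^n$ falls as $|k|^{-n}$, so only $n=1$ needs the cutoff. That term was found in Eq.~(\ref{eq:exact}).

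In the other terms we send $k_c\to\infty$. Then $W$ becomes the quadratic form
\begin{equation}
\begin{split}
&\frac{1}{8\pi}\iint\frac{(f-f')^2}{(t-t')^2}\,dt\,dt'\\
&\qquad=\frac{1}{8\pi}\iint(f-f')^2\Big(\frac{1}{s^2}-4\pi D\Big)d\tau\,d\tau'~,
\end{split}
\end{equation}
where $f$ and $f'$ are the values of a test function at the two times. The second form of Eq.~(\ref{eq:D}) shows that $\int D\,d\tau'=0$, so $W=|k|/4+D$. If $D$ is dropped, the terms with $n\ge2$ describe a static detector of gap $\omega$ in conformal time. They equal the corresponding terms of $\ln A_0$, since these parts of $\varepsilon$ are proportional to $\Omega$ by dimensional analysis. Using $G_0(k)=2i\omega/(k^2-\omega^2+i0)$, we obtain
\begin{equation}
\begin{split}
A/A_0&=\det(1+K)^{-1/2}~,\qquad K=-4i\Gamma\chi(|k|)\,D~,\\
\chi(x)&=(\omega^2-x^2-i\Gamma x)^{-1}~.
\end{split}
\label{eq:det}
\end{equation}
The operator $K$ is trace class, by Eq.~(\ref{eq:bound}) and the support of $D$. We expand in $K$, which keeps the damping to all orders.

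The first term is $-\frac12{\rm Tr}K=2i\Gamma\int_0^\infty\mu\chi\,dx$. Its imaginary part is $2\Gamma\int_0^\infty\bar Dg\,ds$, where $g''+\Gamma g'+\omega^2g=0$ with $g(0)=0$ and $g'(0)=1$. The energy of this oscillator decreases, so $|g|\le1/\omega$. With $\mathcal L=\Gamma\partial_s-\partial_s^2$, integration by parts gives $\omega^2\int_0^\infty fg\,ds=f(0)+\int_0^\infty(\mathcal Lf)g\,ds$. Applying this twice,
\begin{equation}
\omega^2\!\int_0^\infty\!\bar Dg\,ds=M_0+\frac{M_1}{\omega^2}+\frac{1}{\omega^2}\int_0^\infty\!(\mathcal L^2\bar D)g\,ds~.
\end{equation}
By Eq.~(\ref{eq:bound}), the last integral is $O[\tf\bar a^3(\Gamma+\bar a)^2/\omega]$. The imaginary part is therefore $\PU[1+O(\delta_2)]$, where
\begin{equation}
\delta_m=\frac{\Gamma\bar a}{\omega^2}+\Big(\frac{\bar a}{\omega}\Big)^m~.
\end{equation}

The real part of the first term is $-2\Gamma^2\int_0^\infty x\mu|\chi|^2dx$. The Hilbert-Schmidt norm of $K$ has a similar form,
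\begin{equation}
\begin{split}
\|K\|_2^2&=\frac{8\Gamma^2}{\pi}\int|\chi(|k|)|^2h(k)\,dk~,\\
h(k)&=\int d\tau'\Big|\int e^{ik\tau}D(\tau,\tau')\,d\tau\Big|^2~.
\end{split}
\end{equation}
Integrating by parts with Eq.~(\ref{eq:bound}), both $x\mu(x)$ and $h(\pm x)$ are $O[\tf\bar a^2(1+x/\bar a)^{-m}]$ for every $m\ge2$. Below $x=\omega/2$ we use $|\chi|\le4/3\omega^2$. Above it we use $\int_0^\infty|\chi|^2dx=\pi/2\Gamma\omega^2$. It follows that the real part and $\|K\|_2^2$ are both $O(\PU\delta_m)$.

Finally, we write $K$ as the product of $-4i\Gamma\chi/(1+ik/\bar a)$ and $(1+ik/\bar a)D$. The first factor is $O[(\Gamma+\bar a)/\omega^2]$, since $\Gamma|\chi(x)|\le1/x$. The second has operator norm $O(\bar a)$, by Eq.~(\ref{eq:bound}) and the Schur test. Thus $\|K\|=O(\delta_2)$, which is below $1/2$ for slow sweeps. All the remaining terms of $\ln(A/A_0)$ then sum to at most $\|K\|_2^2/2$ in modulus. We conclude that, for every $m\ge2$,
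\begin{equation}
\Phi=\PU\,[1+O(\delta_2)]~,\qquad\eta=O(\PU\delta_m)~,
\label{eq:all}
\end{equation}
uniformly in $\Gamma$ and in the number of cycles. The coefficient in Eq.~(\ref{eq:main}) receives no correction from the coupling, and the visibility stays near one while $\PU\ll1/\delta_m$. For the strictly three-level detector we have established only the weak-coupling result.

\textit{Thermality.}
The leading phase measures an energy density, which does not by itself establish a Planck spectrum. The higher terms of the weak-coupling series (\ref{eq:series}) provide a test. They are separated by playing the same waveform at different speeds. The test is not passed automatically: Eq.~(\ref{eq:M}) and the Cauchy-Schwarz inequality give $M_1\tf/M_0^2\ge24\pi/5$, and the Planck value $24\pi/5$ requires constant $V$.

The turns can be removed by subtraction. Take a cycle with a falling and a rising leg, on which $a=\pm a_1$, joined by smooth turns. Insert rests at the top and bottom, with lengths chosen to close the sweep. Compare it with a second cycle that has the same turns and longer legs. By Eq.~(\ref{eq:D}), each $M_j$ is the integral of a polynomial in $a(\tau)$ and its derivatives. The turns therefore contribute equally to the two runs, and the rests contribute nothing. On the legs the integrand is that of Eq.~(\ref{eq:DT}). If the total lengths of the legs differ by $\ell$, then exactly
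\begin{equation}
\Delta M_j=\frac{\ell}{2\pi}\int_0^\infty\frac{x^{2j+1}dx}{e^{2\pi x/a_1}-1}\qquad(j=0,1,2,\dots)~.
\label{eq:moments}
\end{equation}
These are the moments of the Planck spectrum at temperature $a_1/2\pi$. By Carleman's criterion, no other non-negative spectrum has them. Equivalently, to all orders in $a_1/\omega$,
\begin{equation}
\Delta\Phi\sim\frac{\Gamma\ell}{2\pi}\Big[{\rm Re}\,\psi\Big(\frac{i\omega}{a_1}\Big)-\ln\frac{\omega}{a_1}\Big]~,
\end{equation}
where $\psi$ is the digamma function. This is the ground-state shift for unending uniform acceleration~\cite{audretsch95,moustos17}, recovered here with a bounded gap. A real experiment would test the first few moments.

\textit{Sensitivity.}
Following Refs.~\cite{quach22,dahal26}, we compare detectors by their shift in population. Slowing the reference run by a factor $M$ leaves a phase difference $(1-M^{-2})\PU$. For large $M$ this reaches $\pi$ after a time
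\begin{equation}
\tau_\pi\simeq\frac{6}{\Gamma}\Big(\frac{\omega}{T}\Big)^2~.
\label{eq:tpi}
\end{equation}
With $\phi$ suitably chosen, Eqs.~(\ref{eq:P1}) and (\ref{eq:all}) show that $P_1$ then differs between the two runs by $1-O(\delta_2)$. The signal approaches the largest possible value, compared with the earlier prediction of $0.1$.

Now place an Unruh-DeWitt detector with the same $\omega$ and $\Gamma$ in an ideal bath at temperature $T$. At weak coupling its population never exceeds $1/(e^{\omega/T}+1)$, and its first excitation takes a mean time $(e^{\omega/T}-1)/\Gamma$. The gain in population signal thus grows as $e^{\omega/T}$, and the waiting time changes from exponential to quadratic in $\omega/T$.

The phase also tolerates an ambient temperature $T_{\rm b}$. A thermal correlator is obtained from the vacuum one by $t\to e^{2\pi T_{\rm b}t}$, which replaces $V$ by $V+\pi^2T_{\rm b}^2\dot t^2$. In Eq.~(\ref{eq:M}), the terms containing only $T_{\rm b}$ depend on the time spent at each gap, and cancel between the two runs. The leading cross term follows from $\int V\dot t^2d\tau=\frac54\int a^2\dot t^2d\tau$. At first order in $\alpha$, the integrand in the last form of Eq.~(\ref{eq:main}) is therefore multiplied by
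\begin{equation}
1+(2\pi T_{\rm b}/\Omega)^2+\dots~.
\label{eq:ambient}
\end{equation}
This correction is controlled by $T_{\rm b}/\Omega$ and not by $T_{\rm b}/T$. Ambient absorption adds to $\eta$ at the rate $\Gamma e^{-\Omega/T_{\rm b}}/2$, which is negligible when $e^{-\Omega/T_{\rm b}}\ll(T/\omega)^2$.

\textit{Implementation and feasibility.}
As an illustration, take $\dot t=1+\frac13\sin\nu\tau$ with $\omega/2\pi=6$~GHz and $\nu=\omega/4$, started and stopped smoothly. The gap runs from 4.5 to 9~GHz. Then $\bar a^2=(3/\sqrt8-1)\nu^2$, so that $T=2.8$~mK and $\omega/T\approx100$. For $\Gamma=10^{-2}\omega$, Eq.~(\ref{eq:main}) gives $1.9\times10^4$~rad/s, or about one radian in $50~\mu$s. The $M_1$ term adds about 3\%, and a 10~mK environment adds about 5\%. The narrower range of 4.4 to 6.2~GHz in Ref.~\cite{dahal26} gives a fifth of this rate, for the same $\nu/\omega$ and $\Gamma/\omega$.

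This example needs a longer run and a stronger coupling than Refs.~\cite{quach22,dahal26} assume. Stronger couplings to a transmission line~\cite{forn17} and millisecond coherence in fluxonium~\cite{somoroff23} have each been demonstrated, in separate devices. The main demand is on calibration. The gap-dependent part of $\varepsilon$ is of order $10^8$~s$^{-1}$, so its averages in the two runs must agree to a few parts in $10^5$ for a 10\% measurement. Levels outside the $\Lambda$-system may also produce speed-dependent shifts, which would have to be identified by varying $\alpha$. We have not modelled these effects, and the figures above are estimates for the ideal detector.

The measurement proceeds as follows:
\begin{enumerate}
\item Measure $\Gamma$ and $\omega$ with the gap held fixed.
\item Prepare $\ket{g_1}$, apply $N$ smooth closed cycles, and find the phase of the fringe in $P_1(\phi)$.
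\item Repeat with $N/M$ cycles, each $M$ times slower.
\item Obtain $T$ from the phase difference $(1-M^{-2})\PU$, and compare it with $\bar a/2\pi$.
\item Vary the speed and the length of the legs to test Eq.~(\ref{eq:moments}).
\end{enumerate}

\textit{Conclusion.}
A bounded sweep cannot sustain the thermal correlations of the timelike Unruh effect, but it does sustain their energy density. A $\Lambda$-system records that energy density as a phase between its ground states, with a coefficient fixed by the linewidth and the gap. The phase is available for any tuning range, can drive a full population swing, and gives access to the Planck moments. The same method could be applied to free-space dipole coupling, where the cutoff dependence of the shift requires a separate analysis.

\end{document}
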